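# Convex-cocompact ball quotients with critical exponent less than 2 are Stein: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Kapovich proved that the quotient of the complex unit ball by a torsion-free convex-cocompact group of critical exponent less than 2 is Stein. The known proofs obtain holomorphic functions from Grauert's solution of the Levi problem. We write down the required functions directly, as sums and products over the group. The proof uses one identity for Möbius maps and the elementary convergence tests for series and products.

## 1. Introduction

Let $B\subset\mathbb C^n$ be the unit ball, and write $\langle z,w\rangle=\sum z_k\bar w_k$. Normalize the complex hyperbolic distance by $\cosh^2 d(0,z)=(1-|z|^2)^{-1}$. The critical exponent of a discrete group $\Gamma<\operatorname{Aut}(B)=\mathrm{PU}(n,1)$ is
$$
\delta(\Gamma)=\inf\Big\{s\ge 0:\ \sum_{\gamma\in\Gamma}e^{-s\,d(0,\gamma 0)}<\infty\Big\}.
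$$
Its limit set is $\Lambda=\overline{\Gamma 0}\cap\partial B$. The set $X=\overline B\setminus\Lambda$ is $\Gamma$-invariant and open in $\overline B$. The group is *convex-cocompact* if $X/\Gamma$ is compact. The definition by the convex core is treated in Section 4.

A complex manifold is *Stein* if it is holomorphically convex and its global holomorphic functions separate points and provide local coordinates. This is the classical definition. It is equivalent to the existence of a proper holomorphic embedding in some $\mathbb C^m$ [7, Ch. V].

**Theorem (Dey–Kapovich [4, Theorem 1]).** *Let $\Gamma<\operatorname{Aut}(B)$ be discrete, torsion-free and convex-cocompact, with $\delta(\Gamma)<2$. Then $M=B/\Gamma$ is Stein.*

### Previous proofs

Dey and Kapovich [4] realize $X/\Gamma$ as a strongly pseudoconvex domain in a larger complex manifold. They exclude compact subvarieties using residual finiteness and the plurisubharmonic series $\psi(z)=\sum_\gamma(|\gamma z|^2-1)$. They conclude by theorems of Grauert and Rossi.

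The simplest earlier proofs I know are Sarem's [9, §1.4]. He builds a strictly plurisubharmonic exhaustion of $M$, either from the Patterson–Sullivan measures or from $\psi$ and the distance to the convex core. He then applies Grauert's theorem [6] that a manifold with such an exhaustion is Stein. Sarem also extends the Theorem to geometrically finite groups and to variable negative curvature, which we do not treat.

The function $\psi$ and its strict plurisubharmonicity already appear in a preprint of Chen [1, §3.3]. That preprint states Steinness whenever $\psi$ converges, using theorems of Elencwajg and Docquier–Grauert. Its argument takes the image in $M$ of a smaller ball $rB$ to be locally Stein, which is not justified where translates of $rB$ overlap. The Theorem without convex-cocompactness is stated as a conjecture in [4] and [9].

### What is new

The contribution is a proof that does not pass through the Levi problem. For a large integer $N$, put
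$$
h(z)=\Bigg(\sum_{\gamma\in\Gamma}\frac{(1-|\gamma0|^2)^{1-1/N}}{1-\langle z,\gamma0\rangle}\Bigg)^{-N}.
$$
A one-line estimate shows that $h$ is summable over every orbit. We then check the definition of a Stein manifold with two families of invariant holomorphic functions.

- The sums $\sum_\gamma h(\gamma z)/(1-\langle\gamma z,\xi\rangle)$ blow up at any prescribed point $\xi\in\partial B\setminus\Lambda$. This gives holomorphic convexity.
- The products $\prod_\gamma\big(1-h(\gamma z)\ell(\gamma z)\big)$, with $\ell$ affine, separate points and give local coordinates.

Sarem's arguments are short once Grauert's theorem is granted, but that theorem does the work of producing holomorphic functions, through sheaf cohomology or $\bar\partial$-estimates. The proof below is short without any such input. It also needs no plurisubharmonic functions, analytic subvarieties, Patterson–Sullivan theory or residual finiteness.

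The ingredients have classical sources. Sums of kernels with positive real part are a standard way to construct holomorphic functions that peak or vanish on a thin boundary set. The idea goes back to Fatou; for several variables see Davie–Øksendal [3], Chollet [2] and Rudin [8, Ch. 10]. Summing over the group is Poincaré's device, and Earle and Marden [5] used it to produce bounded automorphic functions in one variable. To my knowledge, these ideas have not been combined to prove the Theorem.

## 2. Elementary facts about the ball

Let $\Gamma$ be discrete, hence countable, and put
$$
t_\gamma=1-|\gamma0|^2\le 4e^{-2d(0,\gamma0)}.
$$

**The Möbius identity** (cf. [8, §2.2]). For $z\in\overline B$ and $\gamma\in\Gamma$,
$$
\big(1-\langle\gamma z,\gamma0\rangle\big)\big(1-\langle z,\gamma^{-1}0\rangle\big)=t_\gamma. \tag{1}
$$
To see this, represent $\gamma$ by $A\in\mathrm U(n,1)$ and write $A(1,z)=j(z)\,(1,\gamma z)$. Since $A$ preserves the Hermitian form,
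$$
1-\langle z,w\rangle=j(z)\overline{j(w)}\,\big(1-\langle\gamma z,\gamma w\rangle\big).
$$
Taking $w=0$ and $w=\gamma^{-1}0$ shows that the two factors in (1) are constant multiples of $1/j(z)$ and $j(z)$. Their product is therefore constant, and at $z=0$ it equals $t_\gamma$.

**Positivity.** For $z,w\in\overline B$,
$$
\operatorname{Re}\big(1-\langle z,w\rangle\big)\ge\tfrac12|z-w|^2, \tag{2}
$$
and the left side vanishes only when $z=w\in\partial B$. If $K\subset X$ is compact, the compact set $K\times\overline{\Gamma0}$ contains no such pair. So there is $c_K>0$ with
$$
\operatorname{Re}\big(1-\langle z,\gamma0\rangle\big)\ge c_K\qquad(z\in K,\ \gamma\in\Gamma). \tag{3}
$$

These formulas also give the standard fact that $\Gamma$ acts properly discontinuously on $X$. If $\gamma K$ meets $K$, then (1) and (3) give $t_\gamma\ge c_K^2$, and by discreteness this holds for only finitely many $\gamma$. In particular stabilizers are finite, so a torsion-free $\Gamma$ acts freely on $X$.

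## 3. Proof of the Theorem

We identify holomorphic functions on $M$ with $\Gamma$-invariant holomorphic functions on $B$.

### Step 1. A function that is summable over orbits

**Lemma.** *There is a continuous, nowhere vanishing function $h:X\to\mathbb C$, holomorphic on $B$, such that*
$$
\sum_{\gamma\in\Gamma}\ \sup_{z\in K}|h(\gamma z)|<\infty\qquad\text{for every compact }K\subset X. \tag{4}
$$

*Proof.* Since $\delta(\Gamma)<2$, there is an integer $N\ge2$ with $2(1-1/N)>\delta(\Gamma)$. Then $\sum t_\gamma\le\sum t_\gamma^{1-1/N}<\infty$. By (3), the series
$$
g(z)=\sum_{\gamma\in\Gamma}\frac{t_\gamma^{1-1/N}}{1-\langle z,\gamma0\rangle}
$$
converges uniformly on compact subsets of $X$, and every term has positive real part. Thus $g$ is continuous and nowhere zero on $X$, and holomorphic on $B$.

Let $z\in K$ and $\gamma\in\Gamma$. In the series for $g(\gamma z)$, keep only the term indexed by $\gamma$. By (1) and (3),
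$$
|g(\gamma z)|\ \ge\ \operatorname{Re}\frac{t_\gamma^{1-1/N}}{1-\langle\gamma z,\gamma0\rangle}
\ =\ t_\gamma^{-1/N}\operatorname{Re}\big(1-\langle z,\gamma^{-1}0\rangle\big)\ \ge\ c_K\,t_\gamma^{-1/N}.
$$
Hence $h=g^{-N}$ satisfies $|h(\gamma z)|\le c_K^{-N}t_\gamma$, which gives (4). $\square$

### Step 2. Holomorphic convexity

Fix $\xi\in\partial B\setminus\Lambda$. The action on $X$ is free and properly discontinuous. So for small $r>0$, the compact set $K=\{w\in\overline B:|w-\xi|\le r\}$ lies in $X$ and is disjoint from $\gamma K$ for every $\gamma\ne1$. Define
$$
f_\xi(z)=\sum_{\gamma\in\Gamma}\frac{h(\gamma z)}{1-\langle\gamma z,\xi\rangle},\qquad z\in B.
$$
Each term is holomorphic on $B$. By (2), its modulus is at most $2r^{-2}|h(\gamma z)|$ whenever $\gamma z\notin K$.

A compact subset of $B$ has only finitely many translates that meet $K$. By (4), the series therefore converges absolutely and locally uniformly, so $f_\xi$ is holomorphic and $\Gamma$-invariant.

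For $z\in K\cap B$, the bound applies to every term with $\gamma\neq1$. Hence
$$
\left|f_\xi(z)-\frac{h(z)}{1-\langle z,\xi\rangle}\right|\le\frac2{r^2}\sum_{\gamma\ne1}\sup_K|h\circ\gamma|<\infty.
$$
Since $h$ is continuous and nonzero at $\xi$, it follows that $|f_\xi(z)|\to\infty$ as $z\to\xi$ in $B$.

Now let $(x_k)$ be a sequence in $M$ with no convergent subsequence. Since $X$ is locally compact and $X/\Gamma$ is compact, some compact set $L\subset X$ meets every orbit. Lift $x_k$ to $z_k\in L\cap B$. A subsequence of $(z_k)$ converges to a point $\xi\in L$, which cannot lie in $B$. Thus $\xi\in\partial B\setminus\Lambda$, and $f_\xi$ is unbounded on $(x_k)$.

The holomorphic hull of a compact subset of $M$ is closed, and every holomorphic function is bounded on it. It therefore contains no such sequence $(x_k)$, so it is compact. Thus $M$ is holomorphically convex.

### Step 3. Separation of points and local coordinates

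Let $x,y\in B$ lie in different orbits, and let $\tau\in\mathbb C^n\setminus\{0\}$. For $v\in\mathbb C^n$ put
$$
u(z)=\frac{h(z)}{h(x)}\big(1+\langle z-x,v\rangle\big).
$$
Then $u(x)=1$ and $du_x(\tau)=dh_x(\tau)/h(x)+\langle\tau,v\rangle$. Choose $v$ so that
$$
du_x(\tau)\ne0\qquad\text{and}\qquad u(w)\ne1\ \text{ for all }w\in(\Gamma x\cup\Gamma y)\setminus\{x\}.
$$
This is possible because each of these countably many conditions excludes one affine hyperplane of vectors $v$, a set of measure zero.

On $B$ we have $|u|\le C|h|$ for a constant $C$. By (4), the product
$$
F(z)=\prod_{\gamma\in\Gamma}\big(1-u(\gamma z)\big)
$$
converges absolutely and locally uniformly. So $F$ is holomorphic and $\Gamma$-invariant, and it vanishes exactly where one of its factors does. Therefore
$$
F(x)=0\ne F(y).
$$
Moreover $\gamma x\ne x$ for $\gamma\neq1$, so
$$
dF_x(\tau)=-\,du_x(\tau)\prod_{\gamma\ne1}\big(1-u(\gamma x)\big)\ne0.
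$$

Thus holomorphic functions on $M$ separate points, and no nonzero tangent vector is annihilated by all their differentials. The differentials consequently span each cotangent space, so at each point $n$ of the functions form local coordinates. Together with Step 2, this proves that $M$ is Stein. $\blacksquare$

## 4. Remarks on the hypotheses

**The convex-core definition.** Convex-cocompactness was used only to find a compact set $L\subset X$ that meets every orbit in $B$. It is equivalently defined [4, §1] by requiring $H/\Gamma$ to be nonempty and compact, where $H\subset B$ is the closed convex hull of $\Lambda$. For completeness, we obtain $L$ directly from that definition.

Conjugate $\Gamma$ so that $0\in H$, and choose $R$ such that $H$ lies within distance $R$ of $\Gamma0$. The Dirichlet domain
$$
D=\{z\in B:\ d(z,0)=d(z,\Gamma0)\}
$$
meets every orbit in $B$. Both $D$ and $H$ are closed in $B$ and star-shaped about $0$, and $\Gamma0\subset H$. If some $\xi\in\Lambda$ lay in the Euclidean closure $\overline D$, the whole radius $[0,\xi)$ would therefore lie in $D\cap H$. But $D\cap H$ lies within distance $R$ of $0$. Hence $\overline D\subset X$, and $L=\overline D$ works.

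**Other discrete groups.** Steps 1 and 3, and the construction of $f_\xi$, apply to every discrete torsion-free $\Gamma$ with $\delta(\Gamma)<2$. In particular, holomorphic functions on $B/\Gamma$ separate points and give local coordinates for all such groups. This recovers by explicit formulas the ball case of another result of Sarem [9, §1.4].

**Sharpness.** The bound $\delta(\Gamma)<2$ was used only to choose $N$. A torsion-free cocompact complex Fuchsian group has $\delta(\Gamma)=2$, and its quotient contains a compact complex curve [4]. By Step 3, no function $h$ as in the Lemma exists for such a group.
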